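\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Asm}{\mathrm{Asm}}
\newcommand{\Eff}{\mathrm{Eff}_{\cE}}
\newcommand{\eps}{\mathrel{\epsilon}}
\newcommand{\Bi}{\mathsf{B}}
\newcommand{\Full}{\mathsf{Full}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}

\title{Realizability in Predicative Algebraic Set Theory:\\
A Proof via Power Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

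This paper concerns one of the basic closure properties in algebraic set
theory \cite{JM}. Its purpose is to give a short and direct proof of the
theorem of van den Berg and Moerdijk \cite{II} that predicative categories
with small maps are stable under realizability. No knowledge of their proof is
assumed, and the axioms involved are listed in Appendix A.

Let us first recall what the theorem says. Hyland's effective topos
\cite{Hyland} arises from the category of assemblies by adding quotients of
equivalence relations \cite{CFS}. Assemblies make sense over any predicative
category with small maps $(\cE,\cS)$. By adding quotients of the bounded
equivalence relations only, one obtains a category $\Eff$ with a class of maps
$\cS_\cE$ (Definition~\ref{def:eff} below).

\begin{theo}[\cite{II}]\label{main}
For every predicative category with small maps $(\cE,\cS)$, the pair
$(\Eff,\cS_\cE)$ is a predicative category with small maps. It inherits each of
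the axioms \ax{M}, \ax{F} and \ax{PS} that holds in $(\cE,\cS)$.
\end{theo}

The original proof deals with most axioms twice. It establishes them for a
class of display maps between assemblies, and then carries them over to the
quotients by the theory of exact completions developed in \cite{I}. The hardest
cases are the W-types and the fullness axiom \ax{F}; for the second stage, see
\cite[Theorem 6.18 and Proposition 6.25]{I}. The later treatments known to us
\cite{AMC,MS} also begin by verifying axioms for a class of maps between
assemblies.

We use neither stage. We construct the power class objects first, and show that
a map is small precisely when its fibres are elements of a power class. Two
observations then remove the difficulties.
\begin{itemize}
\item[(i)] The collection axiom, \ax{F} and \ax{PS} follow from three variants
of one scheme, and the same realizer serves for all three. These schemes use
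membership only to bound quantifiers, so they pass to quotients without change.
\item[(ii)] W-types need not be carried over from $\cE$. It is enough to carry
over one well-founded relation in which every set has a strict upper bound, and
for this trivial realizers will do. Given such a relation, every algebra has a
least subalgebra, and W-types can be built as they are in a topos.
\end{itemize}
As a result, we do not have to develop the theory of display maps, or to
construct $\Pi$-types, W-types or generic multi-valued sections in assemblies.
Nor do we need any theorem on small maps in exact completions. Besides
elementary recursion theory and categorical logic, we rely only on the exact
completion of a regular category and on power class objects in the base $\cE$.
Both are recalled in Section 2.

The individual devices have a history. Our names are a single layer of the
realizability universe of Friedman and McCarty \cite{Friedman,McCarty}. The
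realizers for collection and induction are adapted from that model and from
Rathjen's version of it for {\bf CZF} \cite{Rathjen}. That collection schemes
survive the passage to an extensional equality is familiar from the
type-theoretic interpretation of set theory \cite{Aczel,GA}, and power classes
are taken as the starting point in \cite{Simpson}. Power classes as quotients of
assemblies already occur in \cite{II}, where they are used for \ax{PS}, and our
representation $\rho$ is the one chosen there. Lemma~\ref{least} adapts the class
inductive definition theorem of {\bf CZF} \cite{AR}. The coding of trees by
their paths, and the recognition of a W-type by its lack of subalgebras, go back
to \cite{MP,Berg}. What we add is a way of combining these devices which yields
the whole of Theorem~\ref{main} from the three lemmas in Section 3.

\section{Assemblies and their quotients}

In this section we fix notation and define the pair $(\Eff,\cS_\cE)$. All of the
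material is standard. Throughout the paper, $(\cE,\cS)$ is a predicative
category with small maps with representation $\pi\colon E\to U$, and statements
about $\cE$ are to be read in its internal logic.

\medskip\noindent\emph{Sets in $\cE$.}
Every object $X$ has a power class object $\cP_sX$, namely the quotient of
$\sum_{u\in U}X^{E_u}$ by the bounded relation of having the same image (see
\cite{JM} and \cite[Corollary 6.11]{I}). We call its elements \emph{sets}. Read
internally, the axioms say that $\NN$ and the fibres of small maps are sets, and
that every set is an image of some $E_u$. They also say that sets are closed
under images, binary products, set-indexed unions and bounded separation.
Equality and membership are bounded, and connectives and quantifiers over sets
preserve boundedness.

For a formula $\phi(x,y,z)$, in which $z$ collects the parameters, we use the
abbreviations
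\begin{align*}
\Bi_\phi(a,d)&\ :\quad \forall x\in a\,\exists y\in d\,\phi\ \land\
   \forall y\in d\,\exists x\in a\,\phi,\\
\Full_\phi(a,b,c)&\ :\quad \forall z\,\bigl(\forall x\in a\,\exists y\in b\,\phi
   \to\exists d\in c\ \Bi_\phi(a,d)\bigr).
\end{align*}
The three schemes mentioned in the introduction are:
\begin{description}
\item[(C1)] $\forall x\in a\,\exists y\,\phi\to\exists d\ \Bi_\phi(a,d)$.
\item[(C2)] $\forall b\,\forall a\,\exists c\ \Full_\phi(a,b,c)$.
\item[(C3)] $\forall b\,\exists c\,\forall a\ \Full_\phi(a,b,c)$.
\end{description}
The first, Strong Collection, is the internal form of \ax{A7} and therefore holds
in $\cE$. If $\cE$ satisfies \ax{PS}, then it satisfies \ax{C3}: let $c$ be the
set of all subsets of $b$ and use \ax{C1}.

If $\cE$ satisfies \ax{F}, then it satisfies \ax{C2}, which is Subset Collection
\cite{Aczel}. Indeed, \ax{F} for the projections $a\times b\to a$ provides a set
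of total relations $p\subseteq a\times b$ such that every set which is a total
relation contains one of them. Let $c$ be the set of their ranges. If
$\forall x\in a\,\exists y\in b\,\phi$, then \ax{C1} gives a set which is a total
relation and whose pairs all satisfy $\phi$. It contains one of the relations
$p$, and the range $d$ of $p$ satisfies $\Bi_\phi(a,d)$.

\medskip\noindent\emph{Assemblies.}
We write $\pair{m,n}$ for a recursive pairing bijection, $n_0$ and $n_1$ for its
projections, and $e(n)$ for Kleene application. Any assertion about $e(n)$
includes the assertion that it is defined. The relation $e(n)=m$ is bounded,
because $\NN$ is small.

An \emph{assembly} $A$ is an object $|A|$ of $\cE$ with a relation $n\Vdash x$
between numbers and elements of $|A|$, such that every $x$ has some
\emph{realizer} $n$. A morphism $f\colon B\to A$ is a map $|B|\to|A|$ for which
there exists a number $r$ with $r(n)\Vdash fy$ whenever $n\Vdash y$. This defines
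the category $\Asm$. Finite limits and sums are formed in $\cE$. A pair is
realized by the pairs of realizers of its components, and an element of a sum by
its realizers tagged with $0$ or $1$. These sums are disjoint and stable.

A \emph{predicate} on $A$ is a subobject of $\NN\times|A|$, written
$n\Vdash\phi(x)$. It determines a subobject of $A$, which consists of the $x$ for
which $\phi(x)$ has a realizer, and in which $\pair{k,n}$ realizes $x$ when
$k\Vdash x$ and $n\Vdash\phi(x)$. Thus $\phi\le\psi$ means that some program
turns realizers of $x$ and $\phi(x)$ into a realizer of $\psi(x)$. The image of
$f\colon B\to A$ is given by the predicate
\begin{equation}\label{image}
n\Vdash\phi(x)\iff n\Vdash y\text{ for some $y$ with $fy=x$}.
\end{equation}
This description shows that images are stable and that every subobject comes
from a predicate. Pairing and the $s$-$m$-$n$ theorem show that Kleene's clauses
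\[
\begin{array}{lcl}
n\Vdash x=y&\iff&x=y,\\
n\Vdash\phi\land\psi&\iff&n_0\Vdash\phi\text{ and }n_1\Vdash\psi,\\
n\Vdash\phi\lor\psi&\iff&n_0=0\text{ and }n_1\Vdash\phi,
   \text{ or }n_0=1\text{ and }n_1\Vdash\psi,\\
n\Vdash\phi\to\psi&\iff&n(m)\Vdash\psi\text{ whenever }m\Vdash\phi,\\
n\Vdash\exists x\,\phi(x)&\iff&n_0\Vdash x\text{ and }n_1\Vdash\phi(x)
   \text{ for some }x,\\
n\Vdash\forall x\,\phi(x)&\iff&n(k)\Vdash\phi(x)\text{ for all $x$ and all }
   k\Vdash x
\end{array}
\]
define the logical operations for this ordering, with $\bot$ having no
realizers. So $\Asm$ is a positive Heyting category, and a sentence holds in it
just when $\cE$ validates that the sentence has a realizer.

We write $\nabla X$ for the assembly on $X$ in which every number realizes every
element; in particular, $1=\nabla1$. We write $N$ for the assembly on $\NN$ in
which each number is its own sole realizer.

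\medskip\noindent\emph{Quotients.}
Let $\cR$ be the exact completion of the regular category $\Asm$
\cite{Carboni}. Its objects are the formal quotients $A/R$ of assemblies by
equivalence relations, and its morphisms are the functional relations. It is an
exact category, it contains $\Asm$ as a full subcategory closed under finite
limits and subobjects, and $A\to A/R$ is the quotient by $R$. We write this map
as $x\mapsto[x]$. Subobjects of $A/R$ correspond to $R$-invariant subobjects of
$A$, so that quantifiers can be computed on representatives, and
$A/R+B/S=(A+B)/(R+S)$. Hence $\cR$ is a positive Heyting category, in which
formulas about assemblies keep their meaning.

\begin{defi}[\cite{II}]\label{def:eff}
A \emph{display map} is, up to isomorphism, a morphism of assemblies
$g\colon B\to Z$ whose underlying map is small and for which there is a bounded
$\beta\subseteq\NN\times|B|$ with
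\[ m\Vdash y\iff(m_0,y)\in\beta\text{ and }m_1\Vdash gy. \]
A map in $\cR$ is \emph{small} if it is covered by a display map. The category
$\Eff$ is the full subcategory of $\cR$ on those $A/R$ for which $R\to A\times A$
is small, and $\cS_\cE$ is the class of its small maps.
\end{defi}

For example, the maps from $0$, $1$, $1+1$ and $N$ to $1$ are display maps.

\section{Realizability for names}

The power class of $A/R$ will be a quotient of an assembly of names. In this
section we prove the three facts about names on which the rest of the paper
depends.

\begin{defi}
A \emph{name} over an assembly $A$ is a set $a\subseteq\NN\times|A|$ in $\cE$
such that $n_0\Vdash x$ for all $(n,x)\in a$. We write $A^*$ for $\nabla$ of the
object of names, and define a predicate on $A\times A^*$ by
\[ n\Vdash x\eps a\iff(n,x)\in a. \]
\end{defi}

Since a realizer of $x\eps a$ contains a realizer of $x$, we may use the
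following equivalent clauses for bounded quantifiers:
\[
\begin{array}{lcl}
e\Vdash\forall x\eps a\ \phi(x)&\iff&e(n)\Vdash\phi(x)
   \text{ for all }(n,x)\in a,\\
e\Vdash\exists x\eps a\ \phi(x)&\iff&(e_0,x)\in a\text{ and }e_1\Vdash\phi(x)
   \text{ for some }x.
\end{array}
\]
Similarly, quantifiers over an inhabited $\nabla X$, such as $A^*$, may be read
uniformly: $e$ realizes $\forall x\,\phi(x)$, respectively $\exists x\,\phi(x)$,
if it realizes $\phi(x)$ for all $x$, respectively for some $x$.

\begin{lemm}[Comprehension]\label{comp}
Let $\phi(x,z)$ be a predicate on $A\times Z$, and suppose that in $\cE$
\begin{itemize}
\item[(i)] $\{(n,x):n\Vdash\phi(x,z)\}$ is a set for every $z$;
\item[(ii)] there is an $r$ with $r(\pair{k,n})\Vdash x$ whenever $k\Vdash z$ and
$n\Vdash\phi(x,z)$.
\end{itemize}
Then $\forall z\,\exists a\,\forall x\,(x\eps a\leftrightarrow\phi(x,z))$ holds in
$\Asm$. Condition (ii) is automatic when $A=1$.
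\end{lemm}
\begin{proof}
Given $k\Vdash z$, take the name
\[ a=\{(\pair{r(\pair{k,n}),n},x):n\Vdash\phi(x,z)\}. \]
The two implications are realized by $m\mapsto m_1$ and
$n\mapsto\pair{r(\pair{k,n}),n}$.
\end{proof}

\begin{lemm}[Collection]\label{coll}
Each of the schemes \ax{C1}, \ax{C2}, \ax{C3} that holds in $\cE$ also holds in
$\Asm$, with $\eps$ in place of $\in$. Here $\phi$ is any predicate on
$A\times B\times Z$, the variable $a$ ranges over $A^*$, the variables $b$ and
$d$ over $B^*$, and $c$ over $B^{**}$.
\end{lemm}
\begin{proof}
Consider in $\cE$ the following relation $\theta$ between pairs $(n,x)$ and
$(m,y)$, with parameters $g,h\in\NN$ and $z\in|Z|$:
\[ m=\pair{g(n),n},\qquad g(n)\Vdash y,\qquad h(n)\Vdash\phi(x,y,z). \]
Suppose that $d$ is any set for which $\Bi_\theta(a,d)$ holds in $\cE$. Then $d$
is a name, and the two halves of $\Bi_\phi(a,d)$ are realized by
\begin{equation}\label{realizer}
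n\mapsto\pair{\pair{g(n),n},h(n)}\qquad\text{and}\qquad
m\mapsto\pair{m_1,h(m_1)}.
\end{equation}
These programs depend on $g$ and $h$ only. So it remains to compute $g$ and $h$,
and to see where $d$ can be found.

For \ax{C1}, let $e$ realize $\forall x\eps a\,\exists y\,\phi$, and put
$g(n)=e(n)_0$ and $h(n)=e(n)_1$. Every element of $a$ is $\theta$-related to some
pair, so \ax{C1} in $\cE$ provides $d$.

For \ax{C2} and \ax{C3}, form the name
\[ b^+=\{(\pair{k_0,n},y):(k,y)\in b,\ n\in\NN\}. \]
The scheme in $\cE$ gives a set $\gamma$ with $\Full_\theta(a,b^+,\gamma)$. It
serves for all $g$, $h$ and $z$, and in the case of \ax{C3} also for all $a$. By
bounded separation we may assume that its members are subsets of $b^+$, and
hence names. Put $c=\{\pair{0,0}\}\times\gamma$. Now let $e$ realize
$\forall x\eps a\,\exists y\eps b\,\phi$, and put $g(n)=(e(n)_0)_0$ and
$h(n)=e(n)_1$. Every element of $a$ is $\theta$-related to an element of $b^+$,
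so $d$ can be found in $\gamma$. Then $\pair{0,0}\Vdash d\eps c$. Together with
\eqref{realizer}, this gives a realizer of $\exists d\eps c\ \Bi_\phi(a,d)$
computed from $e$ alone.
\end{proof}

\begin{lemm}[Ranks]\label{rank}
There is an assembly $O$ with a relation $<$ for which the following hold in
$\Asm$:
\begin{itemize}
\item[(i)] $\forall a\,\exists w\,\forall v\eps a\ (v<w)$, where $a$ ranges over
$O^*$;
\item[(ii)] $\forall w\,\bigl(\forall v\,(v<w\to\phi(v))\to\phi(w)\bigr)\to
\forall w\,\phi(w)$, for every predicate $\phi$, possibly with parameters.
\end{itemize}
\end{lemm}
\begin{proof}
Let $W_\pi$ be the W-type of $\pi$ in $\cE$. Its elements are uniquely of the
form $\sup(u,t)$ with $t\colon E_u\to W_\pi$, and we put $v<\sup(u,t)$ if $v$ is
a value of $t$. Induction along $<$ is valid in $\cE$, because $W_\pi$ has no
proper subalgebras. Every set of elements of $W_\pi$ is the image of some $t$,
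and therefore has the strict upper bound $\sup(u,t)$. In particular, $W_\pi$ is
inhabited.

Let $O=\nabla W_\pi$, and let $n\Vdash v<w$ mean simply that $v<w$. Then (i) is
realized by the identity, with $w$ an upper bound for the second coordinates of
the elements of $a$.

For (ii), let $e$ realize the premise. By the recursion theorem we can compute
from $e$ a number $k$ with $k(n)\simeq e(k)$ for all $n$, where $\simeq$ is Kleene
equality. Suppose that $e(k)\Vdash\phi(v)$ for all $v<w$. Then $k$ realizes
$\forall v\,(v<w\to\phi(v))$, and so $e(k)\Vdash\phi(w)$. By induction in $\cE$,
it follows that $e(k)$ realizes $\phi(w)$ for every $w$.
\end{proof}

\section{Small maps in the realizability category}

We now pass to quotients, and verify all the axioms for a predicative category
with small maps except those on inductive types. From here on, we argue in the
internal logic of $\cR$ unless we mention $\cE$ or realizers.

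For $X=A/R$, define $\cP X=A^*/{\approx}$ and a relation
${\in}\subseteq X\times\cP X$ by
\begin{align*}
a\approx a'&\iff\forall x\eps a\,\exists x'\eps a'\,(xRx')\ \land\
   \forall x'\eps a'\,\exists x\eps a\,(xRx'),\\
[x]\in[a]&\iff\exists x'\eps a\,(xRx').
\end{align*}
We call the elements of $\cP X$ \emph{sets}. We say that $\{x:\phi\}$ \emph{is a
set} if some set has exactly these members. By the definition of $\approx$, sets
with the same members are equal. Moreover, for every formula $\psi$,
\[
\forall\xi\in[a]\ \psi(\xi)\leftrightarrow\forall x\eps a\ \psi([x]),\qquad
\exists\xi\in[a]\ \psi(\xi)\leftrightarrow\exists x\eps a\ \psi([x]).
\]
Unbounded quantifiers over $X$, $\cP X$ and $\cP\cP X$ can be replaced by
quantifiers over their covers $A$, $A^*$ and $A^{**}$. These replacements turn
any instance in $\cR$ of the statements in Lemmas~\ref{coll} and~\ref{rank} into
an instance in $\Asm$. Therefore \emph{both lemmas hold in $\cR$, with sets in
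place of names.}

In particular, \ax{C1} holds in $\cR$. Applied to a functional relation, it gives
\emph{Replacement}: the image of a set under a function defined by a formula with
parameters is a set.

\begin{prop}\label{small}
A map in $\cR$ is small if and only if all its fibres are sets. Moreover, there
is a display map $\rho$ such that every small map is covered by the pullback of
$\rho$ along a morphism of assemblies.
\end{prop}
\begin{proof}
Let $g\colon B\to Z$ and $\beta$ be as in Definition~\ref{def:eff}. The formula
$gy=z$ is equivalent to the predicate
\[ n\Vdash\phi(y,z)\iff gy=z\text{ and }(n,y)\in\beta, \]
because $(m_0,y)\in\beta$ for every realizer $m$ of $y$. Lemma~\ref{comp} applies,
with $r(\pair{k,n})=\pair{n,k}$, and shows that the fibres of $g$ are sets. If $g$
covers $f$, then every fibre of $f$ is the image of a fibre of $g$, and hence a
set by Replacement.

For the converse we enumerate names. Given an assembly $A$, let $L_A$ be $\nabla$
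of the object of pairs $(u,t)$, where $u\in U$ and
$t\colon E_u\to\NN\times|A|$ is a function whose image is a name. The map
$\im\colon L_A\to A^*$ is a cover, since every set in $\cE$ is an image of some
$E_u$. Let $K_A$ be the assembly of triples $(u,t,e)$ with $(u,t)\in|L_A|$ and
$e\in E_u$. If $t(e)=(n,x)$, this triple has $n$ as its sole realizer, and we put
$v(u,t,e)=x$. Since $n_0\Vdash x$, this defines a morphism $v\colon K_A\to A$.
Writing $\rho_A\colon K_A\to L_A$ for the projection, we find from \eqref{image}
that
\begin{equation}\label{enum}
x\eps\im(l)\ \leftrightarrow\ \exists k\in K_A\,(\rho_Ak=l\land vk=x).
\end{equation}
Put $\rho=\rho_1$. Every $\rho_A$ is the pullback of $\rho$ along the map
$L_A\to L_1$ which forgets the second coordinate of $t$. The pullback of $\rho$
along any morphism of assemblies $z\mapsto(u_z,t_z)$ is a display map, since it
consists of the pairs $(z,e)$ with $e\in E_{u_z}$, realized by the $m$ with
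$m_0=t_z(e)$ and $m_1\Vdash z$.

Now suppose that the fibres of $f\colon A/R\to X$ are sets. Then
\[ \{(x,l)\in X\times L_A:f^{-1}(x)=[\im(l)]\} \]
covers $X$, and is itself covered by an assembly $Z$. By \eqref{enum}, the square
\[
\begin{array}{ccc}
Z\times_{L_A}K_A&\xrightarrow{\ (z,k)\mapsto[vk]\ }&A/R\\
\big\downarrow&&\phantom{\scriptstyle f}\big\downarrow{\scriptstyle f}\\
Z&\xrightarrow{\phantom{\ (z,k)\mapsto[vk]\ }}&X
\end{array}
\]
is covering. Its left side is a pullback of $\rho$, and hence a display map.
\end{proof}

A formula $\phi$ is \emph{bounded} if the mono which it defines is small. By the
proposition and Replacement, this means that its truth value
$\|\phi\|=\{*\in1:\phi\}$ is a set for all values of the free variables.

\begin{lemm}\label{sets}
The following hold in $\cR$.
\begin{itemize}
\item[(i)] $\emptyset$, $\{x,y\}$ and the union of a set of sets are sets.
\item[(ii)] Bounded formulas are closed under $\land$, $\to$ and quantification
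over sets. Equality on an assembly is bounded.
\item[(iii)] If $a$ is a set and $\phi$ is bounded, then $\{x\in a:\phi(x)\}$ is a
set.
\end{itemize}
\end{lemm}
\begin{proof}
(i) The first two are images of the small objects $0$ and $1+1$. For unions,
apply Lemma~\ref{comp} to the predicate $\exists a\eps c\,(x\eps a)$ on
$A\times A^{**}$. Its realizers give the set
\[ \bigcup_{(m,a)\in c}\{(\pair{m,n},x):(n,x)\in a\} \]
in $\cE$, and from $\pair{m,n}$ we can compute the realizer $n_0$ of $x$.

(ii) If $\phi$ is bounded, then $c=\{\|\phi(x)\|:x\in a\}$ is a set by
Replacement. The truth value of $\exists x\in a\,\phi$ is $\bigcup c$, and
$\forall x\in a\,\phi$ is equivalent to $\forall p\in c\,(*\in p)$. The latter is
bounded by Lemma~\ref{comp}. Indeed, for a name $c$ the realizers of
$\forall p\eps c\,(*\eps p)$ form the set
\[ \{e\in\NN:(e(n),*)\in p\text{ for all }(n,p)\in c\}, \]
by bounded separation in $\cE$. Conjunction and implication are the special
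cases $\exists x\in\|\phi\|\,\psi$ and $\forall x\in\|\phi\|\,\psi$. Equality on an
assembly is bounded by Lemma~\ref{comp}, since $\{n\in\NN:x=y\}$ is a set in
$\cE$.

(iii) Take the union, over $x\in a$, of the images of the sets $\|\phi(x)\|$ under
$*\mapsto x$.
\end{proof}

\begin{prop}\label{basic}
The pair $(\Eff,\cS_\cE)$ is a category with small maps satisfying Exactness,
Representability and \ax{$\Pi$E}. Its power class objects are the $\cP X$.
\end{prop}
\begin{proof}
Since $[x]=[y]$ is equivalent to $xRy$, the objects of $\Eff$ are those on which
equality is bounded. By Lemma~\ref{sets}, they include the assemblies and are
closed under finite products and $\cP$. They are also closed under subobjects,
under finite sums (distinguish cases), and under quotients by bounded
equivalence relations. So $\Eff$ is a positive Heyting category with the same
internal logic as $\cR$, and it satisfies \ax{A9} and Exactness.

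Proposition~\ref{small} gives Representability. It also shows that a relation
$Q\subseteq X\times Z$ is small over $Z$ exactly when, for every $z$, there is a
set with the same members as $Q_z$. As this set is unique, it defines a unique
classifying map $Z\to\cP X$. Hence $\cP X$ is a power class object. The remaining
axioms are checked fibrewise.

\ax{A1--3}, \ax{A6}: Every fibre of the map in question is the image of a fibre
of a map assumed to be small, so Replacement applies.

\ax{A4}: These are display maps.

\ax{A5}: A fibre of a composite is the union of a set of sets.

\ax{A7}: Given a small map $f\colon X\to I$ and a cover $p\colon Y\to X$, put
\[ J=\{(i,d)\in I\times\cP Y:p[d]=f^{-1}(i)\}. \]
This object covers $I$ by \ax{C1}. The projection
$\{(i,d,y):(i,d)\in J,\ y\in d\}\to J$ is small, and it covers $f$ by way of
$(i,d,y)\mapsto py$.

\ax{A8}: This is contained in Lemma~\ref{sets}(ii).

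\ax{$\Pi$E}: For a small map $f\colon B\to I$ and any $g\colon C\to B$, put
\[ \Pi_f(g)=\{(i,s)\in I\times\cP C:g\text{ maps $s$ bijectively onto }B_i\}. \]
Given $h\colon Z\to I$, maps $Z\times_IB\to C$ over $B$ correspond to relations
$Q\subseteq C\times Z$ such that $g$ maps each $Q_z$ bijectively onto $B_{hz}$.
Such fibres $Q_z$ are sets by Replacement. These relations therefore correspond,
naturally in $Z$, to maps $Z\to\Pi_f(g)$ over $I$.
\end{proof}

\section{W-types}

To finish the proof of the first half of Theorem~\ref{main}, we have to construct
natural numbers and W-types in $\Eff$. Fix a small map $f\colon B\to I$ in $\Eff$.
By an \emph{algebra} we mean an object $X$ of $\Eff$ with a structure map
$h\colon\sum_{i\in I}X^{B_i}\to X$.

\begin{lemm}\label{least}
Every algebra $(X,h)$ has a least subalgebra.
\end{lemm}
\begin{proof}
Let $(O,<)$ be as in Lemma~\ref{rank}. Call a set $g\in\cP(O\times X)$
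\emph{good} if for each $(w,x)\in g$ there is a pair $(i,t)$ with
\[ x=h(i,t)\qquad\text{and}\qquad\forall b\in B_i\,\exists v<w\ (v,tb)\in g. \]
The union of a set of good sets is good. Let $M\subseteq X$ consist of the
elements which occur as a second coordinate in some good set.

If $S$ is a subalgebra and $g$ is good, induction on $w$ shows that $(w,x)\in g$
implies $x\in S$. So $M$ is contained in every subalgebra.

To see that $M$ is a subalgebra, suppose that $t\colon B_i\to X$ takes its values
in $M$. By \ax{C1} there is a set of good sets such that every $tb$ occurs in one
of them. Let $g$ be its union, and let $w$ be a strict upper bound for the set of
first coordinates of $g$. Then $g\cup\{(w,h(i,t))\}$ is good, and so
$h(i,t)\in M$.
\end{proof}

\begin{lemm}\label{initial}
An algebra $(W,s)$ is initial if $s$ is monic and $W$ has no proper subalgebras.
\end{lemm}
\begin{proof}
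Let $(X,h)$ be an algebra, and let $G$ be the least subalgebra of $W\times X$. The
image of the structure map of $G$ is again a subalgebra. Hence every element of
$G$ has the form
\begin{equation}\label{form}
\bigl(s(i,t),h(i,t')\bigr),\qquad\text{with }(tb,t'b)\in G\text{ for all }b\in B_i.
\end{equation}
Let $D=\{w:\exists!x\ (w,x)\in G\}$, and let $k\colon D\to X$ be the function
defined by $G$. If $t\colon B_i\to W$ takes its values in $D$, then $G$ relates
$s(i,t)$ to $h(i,kt)$. By \eqref{form} and the injectivity of $s$, it relates
$s(i,t)$ to nothing else. So $D$ is a subalgebra, $D=W$, and $k$ is a
homomorphism. It is the only one, because the equalizer of two homomorphisms is a
subalgebra.
\end{proof}

Both proofs allow an additional parameter $j\in J$, so the lemmas hold in every
slice $\Eff/J$. The hypotheses of Lemma~\ref{initial} are also stable under
pullback to $\Eff/J$: if $S\subseteq J\times W$ is a subalgebra there, then
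$\{w:\forall j\ (j,w)\in S\}$ is a subalgebra of $W$. The initial algebras which
we obtain are therefore initial in every slice.

\begin{prop}\label{wtypes}
The pair $(\Eff,\cS_\cE)$ satisfies \ax{NS} and \ax{WE}.
\end{prop}
\begin{proof}
An algebra for a coproduct inclusion $1\to1+1$ is a map $1+X\to X$. Zero and
successor make $N$ into such an algebra, with monic structure map. It has no
proper subalgebras, since induction on $N$ is realized by iterating a realizer of
the induction step. By Lemma~\ref{initial}, the small object $N$ is a natural
numbers object.

For a general small map $f\colon B\to I$, it suffices to find one algebra with
monic structure map, because its least subalgebra is then initial. We code a tree
by its set of labelled paths. Put $L=\cP(N\times B)$, and for $b\in B$ and
$\sigma\in L$ define
\[ b\cdot\sigma=\{(0,b)\}\cup\{(n+1,b'):(n,b')\in\sigma\}. \]
This set is inhabited and determines $b$ and $\sigma$. On $T=\cP(L\times I)$,
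define
\[
s(i,t)=\{(\emptyset,i)\}\ \cup\
\bigcup_{b\in B_i}\{(b\cdot\sigma,j):(\sigma,j)\in tb\},
\]
which is a set by Replacement and Lemma~\ref{sets}(i). We recover $i$ from
$s(i,t)$ as the unique element paired with $\emptyset$, and then $tb$ as
$\{(\sigma,j):(b\cdot\sigma,j)\in s(i,t)\}$. So $s$ is monic.
\end{proof}

Together, Propositions~\ref{basic} and~\ref{wtypes} say that $(\Eff,\cS_\cE)$ is a
predicative category with small maps.

\section{The additional axioms}

It remains to treat \ax{M}, \ax{PS} and \ax{F}. The realizability arguments have
been given in Section 3, and we only have to read off the results.

\begin{prop}
Each of the axioms \ax{M}, \ax{PS} and \ax{F} holds in $(\Eff,\cS_\cE)$ if it holds
in $(\cE,\cS)$.
\end{prop}
\begin{proof}
\ax{M}: Let $\phi$ be a formula with free variable in $Z/R$. For every $z$, the
realizers of the predicate $\phi([z])$ form a set, by \ax{M} in $\cE$. So $\phi$ is
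bounded, by Lemma~\ref{comp} with $A=1$.

\ax{PS}: The scheme \ax{C3} holds in $\cE$, and hence in $\cR$. Applied to the
formula $x=y$, it gives for every set $b$ a set $c$ which has all subsets of $b$
among its members. For an object $Y$ of $\Eff$, inclusion is a bounded relation
on $\cP Y$. By Lemma~\ref{sets}(iii), the subsets of any $b\in\cP Y$ therefore form
a set. Now the power class object of a small map $f\colon Y\to X$ in $\Eff/X$ is
$\{(x,a)\in X\times\cP Y:a\subseteq f^{-1}(x)\}$, and we have just shown that its
fibres are sets.

\ax{F}: The scheme \ax{C2} holds in $\cE$, and hence in $\cR$. Let $f\colon B\to A$
and $A\to X$ be small maps in $\Eff$, and call $s\in\cP B$ \emph{total at $x$} if
$f[s]=A_x$. This is an equation in $\cP A$, so it is a bounded condition. Apply
\ax{C2} to the sets $A_x$ and $B_x$ and the formula
\[ \phi(\alpha,\beta,s)\ :\quad \beta\in s\ \land\ f\beta=\alpha. \]
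We obtain a set $c$ such that every $s$ which is total at $x$ contains some
$d\in c$ which is total at $x$. By Lemma~\ref{sets}(iii), we may assume that all
members of $c$ are total at $x$. So the object $X'$ of pairs $(x,c)$ with these
two properties covers $X$. Put
\begin{align*}
Y&=\{(x,c,d):(x,c)\in X',\ d\in c\},\\
P&=\{(x,c,d,\beta):(x,c,d)\in Y,\ \beta\in d\}.
\end{align*}
Then $Y\to X'$ is small, and $P$ is a displayed \emph{mvs} of $f$ over $Y$. To see
that it is generic, take a map $Z\to X'$, written $z\mapsto(x_z,c_z)$, and a
displayed \emph{mvs} $Q$ over $Z$. Each $Q_z$ is a set which is total at $x_z$.
Hence
\[ V=\{(z,d):d\in c_z,\ d\subseteq Q_z\} \]
covers $Z$. It maps to $Y$ over $X'$ by $(z,d)\mapsto(x_z,c_z,d)$, and over $V$ the
pullback of $P$ is contained in that of $Q$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rema}
It is noted in \cite{II} that the theorem remains true for a small partial
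combinatory algebra in $\cE$, by which we mean one with small carrier and bounded
application relation. The proof above applies to this case as well. Apart from
these two smallness properties, all we used about realizers is abstraction,
pairing, case distinction, numerals with iteration, and the recursion theorem.
These are available in every partial combinatory algebra. One lets each element
of $N$ be realized by its numeral, and applies the convention on definedness to
the projections too.
\end{rema}

\appendix
\section{The axioms for small maps}

We list the definitions of \cite{I,II} that are used in this paper. A
\emph{positive Heyting category} is a regular category with disjoint and stable
finite sums, in which pullback of subobjects along any map $f$ has a right adjoint
$\forall_f$. A map $g\colon D\to C$ \emph{covers} $f\colon B\to A$ if they are the
vertical sides of a commutative square in which both $C\to A$ and the induced map
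$D\to C\times_AB$ are covers. Such a square is called \emph{covering}.

A \emph{category with small maps} is a positive Heyting category with a class of
maps, called small, subject to the axioms below. An object is small if its map to
$1$ is, and a subobject is \emph{bounded} if its inclusion is small.
\begin{description}
\item[(A1)] Pullbacks of small maps are small.
\item[(A2)] A map is small if its pullback along some cover is small.
\item[(A3)] The sum of two small maps is small.
\item[(A4)] The objects $0$, $1$ and $1+1$ are small.
\item[(A5)] Composites of small maps are small.
\item[(A6)] If $gp$ is small and $p$ is a cover, then $g$ is small.
\item[(A7)] For a small map $f\colon X\to I$ and a cover $p\colon Y\to X$, some
small map covers $f$ by a square whose top side factors through $p$.
\item[(A8)] If $f$ is small, then $\forall_f$ preserves bounded subobjects.
\item[(A9)] Every diagonal $X\to X\times X$ is small.
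\end{description}
It is \emph{predicative} if it also satisfies the following.
\begin{description}
\item[($\Pi$E)] Pullback along a small map $f$ has a right adjoint $\Pi_f$.
\item[(WE)] For every small map $B\to I$, the functor
$X\mapsto\sum_{i\in I}X^{B_i}$ has an initial algebra, called its W-type.
\item[(NS)] A natural numbers object exists and is small.
\item[(Representability)] There is a small map $\pi\colon E\to U$ such that every
small map is covered by a pullback of $\pi$.
\item[(Exactness)] Bounded equivalence relations have stable effective quotients.
\end{description}

A \emph{power class object} of $X$ is an object $\cP_sX$ with a relation
${\in}\subseteq X\times\cP_sX$, small over $\cP_sX$, such that every relation
$Q\subseteq X\times Z$ which is small over $Z$ is its pullback along a unique map
$Z\to\cP_sX$. Given maps $f\colon B\to A$, $A\to X$ and $Z\to X$, a \emph{displayed
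mvs} (multi-valued section) of $f$ over $Z$ is a subobject $Q\subseteq Z\times_XB$
for which $Q\to Z\times_XA$ is a small cover. The additional axioms are:
\begin{description}
\item[(M)] Every mono is small.
\item[(PS)] The power class object of a small map $Y\to X$, formed in the slice
over $X$, is small over $X$.
\item[(F)] For small maps $f\colon B\to A$ and $A\to X$, there are a cover
$X'\to X$, a small map $Y\to X'$ and a displayed \emph{mvs} $P$ of $f$ over $Y$
which is \emph{generic}. This means that for every $Z\to X'$ and every displayed
\emph{mvs} $Q$ of $f$ over $Z$, there are a cover $l\colon V\to Z$ and a map
$k\colon V\to Y$ over $X'$ with $k^*P\le l^*Q$.
\end{description}

\end{document}
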